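# THE COMPLETE SET OF WARD-TAKAHASHI IDENTITIES FOR THE PARISI SPIN GLASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sliding a level of zero weight through the ultrametric tree gives Ward-Takahashi identities for vertices with any number of legs, in every geometry. They have no remainder at a finite number of steps of replica symmetry breaking, and they hold for an arbitrary Parisi function. The replicon vertices obey a closed hierarchy indexed by graphs. For polynomial functionals the identities are equivalent to permutation invariance, so none is missing. As consequences, the Parisi function and the overlap density are expressed through cubic and quartic vertices, and the mass of the would-be Goldstone modes at finitely many steps is obtained, independently of the model.

## 1 Introduction and summary

A spontaneously broken continuous symmetry survives as a tower of Ward-Takahashi (W-T) identities, each tying a vertex to the vertex with one more leg. The lowest one makes the Goldstone modes massless. The others organize cancellations among infrared divergences.

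In a spin glass the symmetry is the discrete group of replica permutations. De Dominicis, Temesvári and Kondor [1] showed that it acts like a continuous one when the number $R$ of breaking steps is large. Up to terms of order $1/R$, they derived the identity for the Goldstone band, and a relation between 3-point and 2-point functions when one cross-overlap is maximal. They left the complete set open. Their later paper [2] assumes that the limit $R\to\infty$ exists, and notes that the next order requires a canonical form for 3-point vertices. The lowest identity was recently applied to a short-range vector model [3].

More is known for functionals generated by Parisi's differential equation. Sommers [4] obtained relations by repeated differentiation in the overlap, and Györgyi [5] treated such relations as W-T identities. Auffinger and Chen [6] proved marginality and smoothness results for mixed $p$-spin models. For a general functional, the relation $x=w_2/w_1$ between the Parisi parameter and the cubic couplings is known at the onset of continuous breaking [7, 8].

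Here we derive all the identities, exactly and from symmetry alone. Section 2 defines the class of functionals considered. Section 3 shows that it contains invariant polynomials, finite spin systems and regularized loop diagrams. Weightless levels are introduced in Section 4. Sections 5 and 6 give the general identity (Theorem 1), and Section 7 recovers the cases treated in [1]. Sections 8 and 9 construct replicon vertices of every order and their closed hierarchy (Theorem 2). Completeness is proved in Section 10 (Theorem 3). Sections 11–13 treat stationary points (Theorems 4 and 5) and loop corrections.

## 2 Invariance properties and replica sums:

Fix the number of replicas $n\in[0,1]$, the physical value being $n=0$, and an upper bound $\bar q$ for the overlaps. A *scheme* consists of box sizes and heights

$$n=p_0\le p_1\le\dots\le p_{R+1}=1,\qquad 0\le q_0\le\dots\le q_R\le\bar q. \tag{2.1}$$

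A box of level $r$ has size $p_r$ and is divided into sub-boxes of size $p_{r+1}$. We write $\alpha\cap\beta=r$, and set $q_{\alpha\beta}=q_r$, when two replicas share a box of level $r$ but no sub-box of it. The diagonal $q_{\alpha\alpha}$ is zero. The Parisi function is $x(t)=p_{r+1}$ for $q_r\le t<q_{r+1}$, with $x=n$ below $q_0$ and $x=1$ from $q_R$ on.

A finite set of distinct replicas, with their overlaps, is a *tree* $T$. A box is *occupied* if it meets $T$. Its occupied sub-boxes are its *branches*, and their number is $b(B)$. The box is a *node* if $b(B)\ge2$. Let $*_B$ be a new replica placed in a new sub-box of $B$. The standard rule [9] for summing over one more replica is

$$\sum_\mu f(\mu)=\sum_{\alpha\in T}f(\alpha)+\sum_{r=0}^R\ \sum_{\substack{B\text{ occupied}\\ \text{of level }r}}\big(p_r-b(B)\,p_{r+1}\big)f(*_B). \tag{2.2}$$

Multiple sums are defined by iteration.

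When the ratios $p_r/p_{r+1}$ are large integers, (2.2) is a literal count. Its weights are polynomials in the $p_r$, so every counting identity persists for the values (2.1). In particular:

- the order of the summations is immaterial;
- replicas on which $f$ does not depend may be added to $T$;
- two adjacent levels that $f$ does not distinguish may be summed as one;
- if several replicas range over one box with one of them held fixed, it does not matter which one is fixed.

We also need two estimates.

**(E1)** The absolute weights in (2.2) add up to at most $3|T|$. This follows from $|p_r-bp_{r+1}|\le(p_{r+1}-p_r)+(b-1)$ and $\sum_B(b(B)-1)=|T|-1$.

**(E2)** The first node on level $r$ is created with weight $p_r-p_{r+1}$. Hence, in a multiple sum of fixed order starting from a tree with no node on level $r$, the trees that acquire one have total absolute weight $O(p_{r+1}-p_r)$.

Now let $F(q)$ be invariant under permutations of the replicas. Let $G$ be a multigraph without loops on the replicas of $T$. We call its edges *legs* and its vertices *points*. The associated vertex function is

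$$\Gamma(G;T)=\Big(\prod_{(\alpha\beta)\in G}\frac{\partial}{\partial q_{\alpha\beta}}\Big)F, \tag{2.3}$$

evaluated at the Parisi matrix. By invariance it depends only on the shape of $(G,T)$, and not on replicas that no leg touches.

We call $F$ *admissible* if its vertices are continued to all schemes (2.1), with this dependence and the following properties.

**(A1) Chain rule.** $\Gamma$ is continuously differentiable in the $q_r$, up to the boundary of (2.1), and

$$\frac{\partial\Gamma(G;T)}{\partial q_r}=\frac12\sum_{\mu\cap\nu=r}\Gamma(G+\mu\nu;T). \tag{2.4}$$

On the right, the tree is understood to be enlarged by $\mu$ and $\nu$.

**(A2) Merging.** If $q_r=q_{r+1}$, then $\Gamma$ equals the vertex of the scheme in which the two levels are merged and $p_{r+1}$ is deleted.

**(A3) Boundedness.** The vertices with a given number of legs are bounded, uniformly in the scheme.

For integer box sizes, (A1) and (A2) hold for every smooth invariant function. Property (A2) expresses that permutations mixing the two levels become exact symmetries when the heights coincide.

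## 3 Admissible functionals:

*(i) Polynomials.* An invariant polynomial is a linear combination of the sums

$$F_G=\sum_{\text{distinct }\mu_v}\ \prod_{(uv)\in G}q_{\mu_u\mu_v}. \tag{3.1}$$

Its vertices are multiple sums (2.2) of monomials in the $q_r$, hence polynomials in $p$ and $q$. So (A1) and (A2) extend from the integers, and (A3) follows from (E1). Formal power series are covered order by order.

*(ii) Finite spin systems.* Take $\sigma\in\{\pm1\}^N$, a weight $\rho(\sigma)>0$, and

$$F=\sum_{\sigma^1,\dots,\sigma^n}\prod_\alpha\rho(\sigma^\alpha)\,\exp\sum_{\alpha<\beta}q_{\alpha\beta}\,\sigma^\alpha\!\cdot\sigma^\beta .$$

For $n>0$, Parisi's continuation is $F=Z_0(0)$, where

$$Z_{R+1}(y)=\sum_\sigma\rho(\sigma)e^{y\cdot\sigma-Nq_R/2},\qquad Z_r(y)=\mathbb E\,Z_{r+1}\big(y+z\sqrt{q_r-q_{r-1}}\big)^{p_r/p_{r+1}}. \tag{3.2}$$

Here $z$ is a standard Gaussian vector and $q_{-1}=0$. A leg inserts $\sigma^\alpha\cdot\sigma^\beta$. In an occupied box, $b$ of the $p_r/p_{r+1}$ factors $Z_{r+1}$ are replaced by their versions with inserted spins.

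If $q_r=q_{r+1}$, one Gaussian average is trivial and the exponents multiply, which gives (A2).

By the heat equation, $\partial/\partial q_r$ acts in each box of level $r$ as half the Laplacian of the product, minus half the Laplacian applied to each factor. What remains are two gradients acting on different sub-boxes. Each gradient inserts a spin, and Leibniz's rule for real exponents produces the weights (2.2). This is (A1). Both arguments apply to $F$ itself as well.

Inserting spins cannot increase the modulus of any $Z_r$, so $|\Gamma|\le N^kF$ for $k$ legs. Jensen's inequality gives $F\le(\sum_\sigma\rho)^n$, and (A3) follows.

The three properties persist when some $p_r$ tend to zero, since $p_r^{-1}\ln Z_r$ and the ratios of inserted to uninserted $Z_r$ have limits. They persist under a disorder average over $\rho$ for which $(\sum_\sigma\rho)^n$ is integrable. They also hold for $\ln F$, whose vertices are polynomials in the ratios $\Gamma/F$.

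This covers the Sherrington-Kirkpatrick (SK) functional, through $N=1$. It also covers the generating functional of overlap correlations of a finite Edwards-Anderson model, with $q$ playing the role of the source.

*(iii) Loop diagrams.* Let each leg also carry a site or momentum label on a finite lattice. The background is uniform, and the leg added in (2.4) is summed over sites. The derivations below are unchanged.

Let $M$ be the 2-point vertex of an admissible action, and $\varepsilon$ an infrared regulator. Suppose that $M+\varepsilon$ has an inverse $\mathcal G$ with uniformly bounded components. Then $\mathcal G$ obeys (A1), because $\partial\mathcal G=-\mathcal G(\partial M)\mathcal G$. It obeys (A2), because the inverse for the merged scheme is also an inverse for the unmerged one.

Products and replica sums preserve (A1)–(A3), by Leibniz's rule and Section 2. Hence $\mathrm{Tr}\ln(M+\varepsilon)$ and every vacuum diagram are admissible. It is enough that $\mathcal G$ exist for Parisi functions in an open $L^1$ ball, since the paths used below stay in such a ball.

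## 4 "Weightless levels":

We call level $r$ *weightless* if $p_r=p_{r+1}$. Inserting an auxiliary level is a familiar device in the analysis of Parisi's formula [10]. Here it replaces the small permutations of [1].

For a node $B$ of level $r$, with branches $B_1,\dots,B_b$, define

$$D_i^\mu f=\sum_{\mu\in B_i}f(\mu)-p_{r+1}f(*_B). \tag{4.1}$$

In a product $D_i^\mu D_j^\nu$, the two new replicas occupy different new sub-boxes. If $B_i$ contains a single replica of $T$, summation by parts turns (4.1) into $\sum_{u=r+1}^{R+1}p_u(f_u-f_{u-1})$. This is the Replica Fourier Transform of [11], which $D_i$ thus extends to an arbitrary branch.

Let us evaluate (2.4) when $p_r=p_{r+1}=x$. A pair with $\mu\cap\nu=r$ lies in one box of level $r$. If this box is not a node of $T$, the pair creates a node with weight $p_r-p_{r+1}=0$, and contributes nothing.

If the box is a node with $b$ branches, a first new sub-box has weight $(1-b)x$ and a second has weight $-bx$. Write $[X,Y]$ for $\Gamma(G+\mu\nu;T)$ with $\mu$ summed over $X$ and $\nu$ over $Y$, a star standing for a single new replica. The node contributes

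$$\sum_{i<j}[B_i,B_j]-(b-1)x\sum_i[B_i,*]+\binom b2x^2[*,*]. \tag{4.2}$$

This is exactly the expansion of $\sum_{i<j}D_i^\mu D_j^\nu\Gamma$. On a weightless level, therefore,

$$\frac{\partial\Gamma(G;T)}{\partial q_r}=\sum_{\text{nodes of level }r}\ \sum_{i<j}D_i^\mu D_j^\nu\,\Gamma(G+\mu\nu;T). \tag{4.3}$$

## 5 Relating $(k+1)$-point and $k$-point functions: finite $R$

By (4.3), a weightless level that carries no node can be slid onto a neighbouring level without changing $\Gamma$. By (A2) it can then be removed.

We may thus define $\Gamma$ for any matrix of heights $t_{\alpha\beta}\in[0,\bar q]$ obeying $t_{\alpha\gamma}\ge\min(t_{\alpha\beta},t_{\beta\gamma})$. We insert a weightless level at each height that is not yet a level. The result depends only on the function $x$ and on the heights. By (A2) it is continuous in the height of each node. It is the ordinary vertex when all heights are among the $q_r$.

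Take a node $v$ and vary its height $t_v$ over the range allowed by the adjacent nodes. For all but finitely many values, $v$ sits alone on a weightless level. Integrating (4.3) gives

$$\Gamma(G;T)\Big|_{t_v=t}^{t_v=t'}=\int_t^{t'}dt_v\sum_{i<j}D_i^\mu D_j^\nu\,\Gamma(G+\mu\nu;T). \tag{5.1}$$

For $t=q_r$ and $t'=q_{r+1}$, the left side is a difference of two ordinary vertices, of the kind studied in [1]. The identity has no remainder, whatever the value of $R$.

## 6 Relating $(k+1)$-point and $k$-point functions: the Parisi limit

We first show that, for step functions $x$ and $x'$,

$$|\Gamma_x(G;T)-\Gamma_{x'}(G;T')|\le C\Big(\|x-x'\|_{L^1}+\max_{\alpha,\beta}|t_{\alpha\beta}-t'_{\alpha\beta}|\Big), \tag{6.1}$$

with $C$ independent of $R$. This extends Guerra's bound for the SK functional [12].

To change $x$, describe both functions by the same list of $p_r$, allowing equal heights. Then $\|x-x'\|_{L^1}=\sum_r(p_{r+1}-p_r)|q_r-q_r'|$. Interpolate linearly between $q_r$ and $q_r'$. Apart from finitely many crossings, where (A2) gives continuity, a moving level carries no node. So (A1), (A3) and (E2) give $|\partial\Gamma/\partial q_r|\le C(p_{r+1}-p_r)$, which yields the first term.

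To change $T$, let $\delta$ be the maximum in (6.1). The matrices $\min(t_{\alpha\beta},t'_{\alpha\beta}+s)$, for $0\le s\le\delta$, are ultrametric. They lead from $\min(T,T')$ to $T$, and their nodes move at speed at most one. The derivative (4.3) is bounded by (A3) and (E1). The same argument applies to $T'$, and (6.1) follows.

A general *Parisi function* is a nondecreasing, right-continuous map $x:[0,\bar q]\to[n,1]$ with $x(\bar q)=1$. By (6.1), the vertices extend uniquely and continuously to all such functions.

To extend $D_i$, write $p_r-bp_{r+1}=-(p_{r+1}-p_r)-(b-1)p_{r+1}$ in (2.2). Then (4.1) becomes

$$D_if=\sum_\alpha f(\alpha)-\sum_e\int_ef\,dx-\sum_w(b_w-1)\,x(t_w)f(w)-x(t_v)f(v). \tag{6.2}$$

The sums run over the replicas $\alpha$, edges $e$ and nodes $w$ of branch $i$. An edge is an interval of heights that excludes its lower end and includes its upper end, and terminal edges extend to $\bar q$. The value of $f$ at a location on the tree is its value for a new replica attached there.

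Approximate $x$ uniformly by the step functions $\max(n,\lfloor jx\rfloor/j)$, with $j\to\infty$. The signed measures (6.2) have bounded variation and converge weakly. The integrands are continuous and converge uniformly, by (6.1). Hence (5.1) holds in the limit.

The integrand of (5.1) is continuous in $t_v$, even at a jump of $x$. Indeed, the lowest edge and the last term of (6.2) combine into $-nf(v)-\int f(\max(s,t_v))\,dx(s)$. This integral runs from $0$ to the top of that edge, and includes the atom $x(0)-n$ at $0$. We have proved:

**Theorem 1.** *Let $F$ be admissible and $x$ any Parisi function. For every graph $G$, every tree $T$, and every node $v$ of $T$ with branches $1,\dots,b$,*

$$\boxed{\ \frac{\partial\,\Gamma(G;T)}{\partial t_v}=\sum_{1\le i<j\le b}D_i^\mu D_j^\nu\,\Gamma(G+\mu\nu;T)\ } \tag{6.3}$$

In the notation of [1], $\partial/\partial t=\dot q(x)^{-1}\partial/\partial x$ wherever $q(x)$ is smooth with $\dot q>0$.

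## 7 Continuity and jumps:

Let $D_\alpha^{(t)}$ be the transform along the line from height $t$ to the replica $\alpha$. For a single leg, put $h(t)=\partial F/\partial q_{\alpha\beta}$ at $t_{\alpha\beta}=t$. Theorem 1 gives

$$h'(t)=D_\alpha^{(t)}D_\beta^{(t)}M\equiv\lambda(t). \tag{7.1}$$

Here $\lambda$ is the replicon eigenvalue, denoted $\lambda(r;r+1,r+1)$ when $t=q_r$ [11]. This is eq. (6.9) of [1].

By (6.2), a branch at height $t$ made of two replicas $\beta,\gamma$ that meet at height $s$ has the transform $D_\beta^{(t)}+D_\gamma^{(s)}$. Write $\Gamma^{(3)}$ for the 3-point function. With $t=t_{\alpha\beta}$ and $s=t_{\beta\gamma}\ne t$,

$$\partial_tM^{\alpha\beta;\beta\gamma}=D_\alpha^{(t)}\big(D_\beta^{(t)}+\mathbf 1_{s>t}\,D_\gamma^{(s)}\big)\Gamma^{(3)}. \tag{7.2}$$

These are eqs. (10.7) and (10.9) of [1], with the extra transform read along the line of $\gamma$.

The cases not treated there are just as immediate. For instance, take pairs $\alpha\beta$ and $\gamma\delta$ at heights $t$ and $s$, with cross-overlap $u<t,s$. Then

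$$\partial_uM^{\alpha\beta;\gamma\delta}=\big(D_\alpha^{(u)}+D_\beta^{(t)}\big)\big(D_\gamma^{(u)}+D_\delta^{(s)}\big)\Gamma^{(3)}. \tag{7.3}$$

The jump in (7.2) has a general form. Let three branches $1,2,3$ of any tree meet, and raise the height at which 1 joins 2 through the height at which 3 joins 2. The vertex is continuous. Its derivative passes from $D_1(D_2+D_3)\Gamma$ to $D_1D_2\Gamma$, and so drops by $D_1D_3\Gamma$.

## 8 Replicon vertex parametrization:

We now attach to each graph a single function of one overlap. Let $G$ have no isolated point, and let $H_v$ be the set of leg ends at the point $v$. Fix a level $r$ and put $x=p_{r+1}$.

Partition the ends into blocks $I$, each contained in some $H_v$. Place the blocks in distinct sub-boxes of one box of level $r$. In each block, hold one end fixed and sum the others over the sub-box. Denote the resulting sum of vertices by $\langle\prod_Im_I\rangle$, and extend the bracket linearly in the commuting symbols $m_I$.

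Introduce one variable $\eta_a$ for each end, with $\eta_a^2=0$, and write $\eta^I=\prod_{a\in I}\eta_a$. Define cumulants $\kappa_I$ by

$$m=\sum_{I\ne\emptyset}\eta^Im_I,\qquad K(m)=\frac1x\ln(1+xm)=\sum_{I\ne\emptyset}\eta^I\kappa_I. \tag{8.1}$$

Explicitly, summing over the partitions $\pi$ of $H$,

$$\kappa_H=\sum_\pi(-x)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}m_I .$$

The *replicon vertex* of $G$ is

$$W_G=\Big\langle\prod_v\kappa_{H_v}\Big\rangle. \tag{8.2}$$

It depends on the level only through its height. To see this, suppose that $q_r=q_{r+1}$, and put $x'=p_{r+2}$. Let $m'$ refer to sub-boxes of size $x'$. By (A2), these are all equivalent, whether or not they share a box of size $x$. Sorting the ends of a block into $j$ of them has weight $(x-x')\cdots(x-(j-1)x')$, by (2.2). So, inside the bracket,

$$m=\sum_{j\ge1}\frac{(x-x')\cdots(x-(j-1)x')}{j!}\,m'^{\,j},\qquad\text{that is,}\qquad 1+xm=(1+x'm')^{x/x'}. \tag{8.3}$$

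Hence $K$ is the same on both levels. This is a polynomial identity at each order, so it also holds when $x$ or $x'$ vanishes. Using weightless levels, we obtain a function $W_G(t)$ that is continuous even at the jumps of $x$.

Let $\theta_k$ be two points joined by $k$ legs. Let $\triangle$ be the triangle, $\triangle'$ the triangle with one leg doubled, and $\square$ the square. Then $W_{\theta_1}=h$. Since $\kappa_{\{a,b\}}=m_{\{a,b\}}-xm_{\{a\}}m_{\{b\}}$, we also have $W_{\theta_2}=\lambda$.

For the cubic form $-\frac16\big(w_1\,\mathrm{tr}\,q^3+w_2\sum_{\alpha\beta}q_{\alpha\beta}^3\big)$ one finds $W_\triangle=-w_1$ and $W_{\theta_3}=-2w_2$. We use these two relations to define $w_1(t)$ and $w_2(t)$ in general.

## 9 Relating replicon vertices: a closed hierarchy

Let $x$ be a step function, and let $t$ differ from all the $q_r$. The weights in the bracket do not depend on $t$. Each tree in it has at most one node at height $t$, and its branches are the blocks. On a block, (4.1) acts as

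$$D^\mu m_I=m_{I\cup\mu}-x\,m_I\,m_\mu. \tag{9.1}$$

No symbol occurs squared in $P=\prod_v\kappa_{H_v}$. So (4.3) gives

$$\frac{d}{dt}\langle P\rangle=\frac12\Big\langle\sum_{I,J}\frac{\partial^2P}{\partial m_I\,\partial m_J}\,D^\mu m_I\,D^\nu m_J\Big\rangle. \tag{9.2}$$

Extend $D^\mu$ as a derivation, and put $m_+=\sum_I\eta^Im_{I\cup\mu}$, the empty set included. Then (9.1) reads $D^\mu m=m_+-(1+xm)m_\mu$.

Now adjoin $\mu$ to the ends in (8.1) and take the coefficient of $\eta_\mu$. This gives $m_+/(1+xm)=\sum_I\eta^I\kappa_{I\cup\mu}$. Since $\kappa_\mu=m_\mu$,

$$D^\mu K=\frac{D^\mu m}{1+xm}=\sum_{I\ne\emptyset}\eta^I\kappa_{I\cup\mu}. \tag{9.3}$$

There are two kinds of terms in (9.2).

*(i)* The derivatives fall on the factors of two different points $u$ and $v$. By (9.3), these factors become $\kappa_{H_u\cup\mu}\,\kappa_{H_v\cup\nu}$. The result is the vertex of $G$ with one more leg $uv$.

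*(ii)* Both derivatives fall on $\kappa_{H_v}$. Since $K''=-x(K')^2$, this factor becomes the coefficient of $\eta^{H_v}$ in $-\frac x2D^\mu K\,D^\nu K$, namely

$$-\frac x2\sum_{\substack{I\sqcup J=H_v\\ I,J\ne\emptyset}}\kappa_{I\cup\mu}\,\kappa_{J\cup\nu}. \tag{9.4}$$

The point $v$ has been split in two, and the halves are joined by the new leg.

Accordingly, let $AG$ be the sum of the graphs obtained by *adding* a leg, one for each unordered pair of distinct points. Let $SG$ be the sum of the graphs obtained by *splitting* a point, one for each point $v$ and each unordered partition of $H_v$ into two nonempty sets. Extend $W$ linearly. We have found $W_G'=W_{AG}-xW_{SG}$ between the levels, and $W_G$ is continuous across them.

To pass to the Parisi limit, repeat the first part of the proof of (6.1) for $W_G(t)$. Trees with no node on a moving level $r$ have derivative $O(p_{r+1}-p_r)$. Trees with such a node have a bounded derivative, and total weight $O(p_{r+1}-p_r)$ by (E2). When a level crosses $t$, continuity follows from (8.3).

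So $W_G(t)$ is Lipschitz in $x\in L^1$, uniformly in $t$. It extends to all Parisi functions, and the integrated identity passes to the limit.

**Theorem 2.** *For every admissible $F$, every Parisi function $x$ and every graph $G$,*

$$\boxed{\ W_G(t')-W_G(t)=\int_t^{t'}\big[\,W_{AG}(s)-x(s)\,W_{SG}(s)\,\big]\,ds\ } \tag{9.5}$$

For the SK functional this is the calculus of [4]. The derivation above uses no differential equation for $F$.

At finite $R$, put $\Delta=q_{r+1}-q_r$. For a polynomial $F$, (9.5) integrates to a terminating series that involves only ordinary vertices:

$$W_G(q_{r+1})=W_{\exp[\Delta(A-p_{r+1}S)]\,G}\,(q_r). \tag{9.6}$$

For any other admissible $F$, this is the Taylor series, with a remainder uniform in $R$ at each order. The first graphs obey

$$A\theta_k=\theta_{k+1},\quad S\theta_1=0,\quad S\theta_2=2\triangle,\quad S\theta_3=6\triangle',\quad A\triangle=3\triangle',\quad S\triangle=3\square. \tag{9.7}$$

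The terms omitted from the first identity of [1] are therefore given by

$$h(q_{r+1})-h(q_r)=\Delta\,\lambda(q_r)+\tfrac12\Delta^2\big(W_{\theta_3}-2p_{r+1}W_\triangle\big)(q_r)+\dots \tag{9.8}$$

As a check, take $F=\frac16\mathrm{tr}\,q^3$ and $R=1$. Matrix multiplication gives $h(q_1)-h(q_0)=-2q_0\Delta+(p_1-2)\Delta^2$. This agrees with (9.8), since $\lambda(q_0)=2(p_1-1)\Delta-2q_0$, $W_{\theta_3}=0$ and $W_\triangle=1$.

## 10 Completeness:

Fix a Parisi function $x$. Consider any family $\gamma(G;T)$ that is continuous in the heights and depends only on the shape spanned by the legs. Suppose that it obeys (6.3) and vanishes for more than $d$ legs.

For $d$ legs, the right side of (6.3) is zero. We may then lower all the nodes to height $0$, the lowest first, without changing $\gamma$. So $\gamma(G;T)$ is a constant $c_G$ that depends only on the graph.

Now let $G$ and $G'$ both have $d$ legs. The vertex of $F_{G'}$ on $G$ is a constant $a_G>0$ if the two graphs are isomorphic, and zero otherwise. Subtract from $\gamma$ the vertices of $\sum_Gc_GF_G/a_G$. By Theorem 1 the difference still obeys (6.3), and it vanishes for more than $d-1$ legs. By induction, $\gamma$ is the vertex family of an invariant polynomial, whose nonconstant coefficients are uniquely determined.

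Next take a nonconstant invariant polynomial, and let $c_G$ be its vertices of highest order. Among the graphs with $c_G\neq0$, choose one with the most points. By (9.5), $W_G$ does not depend on $t$.

At $t=\bar q$ we have $x=1$, and each sub-box is a single replica. So $W_G$ equals $c_G$ plus a combination of constants $c_{G'}$ for graphs with more points. These vanish, and $W_G(t)=c_G\ne0$. The map from polynomials to replicon vertices is thus injective modulo constants. Both sides have one coordinate per graph, so it is bijective.

**Theorem 3.** *Fix a Parisi function and an integer $d$.*

*(a) A continuous family $\gamma(G;T)$, depending only on shape and vanishing for more than $d$ legs, is the vertex family of an invariant polynomial of degree at most $d$ if and only if it obeys (6.3).*

*(b) At any one overlap $t$, the values $W_G(t)$ for graphs with at most $d$ legs can be prescribed freely. They determine the polynomial up to a constant, and hence all its vertices in all geometries.*

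Permutation invariance therefore imposes no relation beyond Theorem 1. Part (b) also supplies, at every order, a canonical set of vertices of the kind asked for in [2].

## 11 Stationary points: continuous breaking

The free energy per replica $f$ obeys $\partial f/\partial q_r=\frac12(p_r-p_{r+1})h(q_r)$. Stationarity thus requires $h=0$ on the support $\Sigma$ of the measure $dx$. An overlap-independent source only subtracts a linear polynomial from $F$, so that case is included.

By (9.5) and (9.7), $h'=\lambda$ is continuous. The right and left derivatives of $\lambda$ are $W_{\theta_3}-2x(t\pm0)W_\triangle$.

Suppose that $\Sigma$ accumulates at $t$ from one side. By Rolle's theorem, zeros of $\lambda$ accumulate at $t$ from that side. So $\lambda(t)$ and the corresponding one-sided derivative both vanish.

Now take an open interval contained in $\Sigma$ on which $W_\triangle\neq0$. There $x=W_{\theta_3}/2W_\triangle$, which is continuous. If $x$ is of class $C^j$, then (9.5) makes every $W_G$ of class $C^{j+1}$, and hence $x$ as well. This is the bootstrap of [6], now available for any admissible functional. Differentiating $W_{\theta_3}-2xW_\triangle=0$ with the help of (9.7) gives the slope.

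**Theorem 4.** *Let $F$ be admissible, and let $h=0$ on $\Sigma$.*

*(a) At every non-isolated point of $\Sigma$, $\lambda(t)=0$.*

*(b) If $\Sigma$ accumulates at $t$ from the right (upper sign) or from the left (lower sign), then*

$$w_2(t)=x(t\pm0)\,w_1(t). \tag{11.1}$$

*(c) On any open interval in $\Sigma$ where $w_1\ne0$, the function $x$ is infinitely differentiable, and the overlap density is*

$$x'(t)=\frac{W_{\theta_4}-12x\,W_{\triangle'}+6x^2\,W_\square}{2W_\triangle}. \tag{11.2}$$

Part (a) is the Goldstone theorem with no regularity assumed for $x$. Part (b) extends the relation of [7, 8] from the onset of breaking to the whole continuous part, at any temperature.

As an example, take the truncated model $F=-\frac\tau2\mathrm{tr}\,q^2-\frac w6\mathrm{tr}\,q^3-\frac u{12}\sum_{\alpha\beta}q_{\alpha\beta}^4$. Here $W_{\theta_3}=-4ut$, $W_\triangle=-w$, $W_{\theta_4}=-4u$ and $W_{\triangle'}=W_\square=0$. Equations (11.1) and (11.2) both agree with the known solution $x=2ut/w$.

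## 12 Stationary points: finite $R$

Take the $p_r$ and $q_r$ strictly increasing. Raising $p_{r+1}$ by $\delta$ amounts to detaching a level of weight $\delta$ from level $r+1$ and sliding it down to $q_r$. By (6.1), $h$ changes only by $O(\delta)$ on the way. Hence

$$\frac{\partial f}{\partial p_{r+1}}=\frac12\int_{q_r}^{q_{r+1}}h(t)\,dt. \tag{12.1}$$

At a point stationary in both $q$ and $p$, the function $h$ therefore vanishes at each level and has zero mean on each gap.

Fix a level with $0<r<R$. Put $\Delta_+=q_{r+1}-q_r$, $\Delta_-=q_r-q_{r-1}$ and $\lambda_r=\lambda(q_r)$. By Theorem 2, $h$ is smooth on each gap, and its fourth derivative is bounded independently of $R$.

Let $a_\pm=h''(q_r\pm0)$ and $c=h'''(q_r+0)$. On the upper gap, the two conditions read

$$\lambda_r+\tfrac12a_+\Delta_++\tfrac16c\Delta_+^2=O(\Delta_+^3),\qquad \tfrac12\lambda_r+\tfrac16a_+\Delta_++\tfrac1{24}c\Delta_+^2=O(\Delta_+^3).$$

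Eliminating $c$, and treating the lower gap in the same way, we get

$$a_\pm=\mp\,6\lambda_r/\Delta_\pm+O(\Delta_\pm^2).$$

On the other hand, $h''=W_{\theta_3}-2xW_\triangle$ gives $a_+-a_-=2(p_{r+1}-p_r)\,w_1(q_r)$. Combining these relations yields:

**Theorem 5.** *At every interior level of an $R$-step stationary point of an admissible functional,*

$$\lambda_r=-\frac{\Delta_+\Delta_-}{3(\Delta_++\Delta_-)}\Big[(p_{r+1}-p_r)\,w_1(q_r)+O(\Delta_+^2+\Delta_-^2)\Big]. \tag{12.2}$$

*The implied constant depends only on the bound (A3) for five legs.*

Suppose that all the steps are of order $1/R$ and that $w_1$ is bounded below by a positive constant. Then, for large $R$, these modes have a negative mass of order $R^{-2}$. This instability, known for the SK model near $T_c$ [13], is thus a consequence of the symmetry.

## 13 Loop corrections:

Under the hypothesis of Section 3(iii), the identities hold for each vacuum diagram separately. In particular, Theorem 4 applies to the effective action truncated at any number of loops. They also hold with momenta on the legs, the added leg carrying none. For example, at continuity points of $x$,

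$$\partial_t\lambda(t;k)=W_{\theta_3}(k,-k,0)-2x(t)\,W_\triangle(k,-k,0). \tag{13.1}$$

Let $x$ be smooth on an interval. Define $P_1=\theta_1$ and $P_{j+1}=(A-xS+\partial_t)P_j$, where $\partial_t$ acts on the coefficients. Theorem 2 gives $W_{P_j}=d^{\,j-1}h/dt^{\,j-1}$, where $h$ is now the tadpole of the diagram. For a smooth test function $\phi$ with compact support in the interval, integration by parts gives

$$\Big|\int\phi\,W_{P_j}\,dt\Big|\le\|\phi^{(j-1)}\|_{L^1}\,\sup|h|, \tag{13.2}$$

for every value of the regulator.

Individual terms of $W_{P_j}$ can contain $j-1$ more propagators than the tadpole. By (13.2), any additional infrared divergence they carry cancels in the smeared sum, at every order in loops and in legs.

## 14 In conclusion:

The single formula (6.3) gives the W-T identities for all vertices and all geometries, at finite $R$ and for arbitrary Parisi functions. On replicon vertices it closes into the hierarchy (9.5). Theorem 3 shows that the set is complete, which settles the first of the two questions left at the end of [1]. At stationary points we obtained the relations (11.1), (11.2) and (12.2), which do not depend on the model.

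The second question, the control of infrared divergences, is answered only in part. Equation (13.2) reduces an infinite family of vertex combinations to the tadpoles, but it does not bound the tadpoles or the other combinations. For the exact Legendre-transformed free energy of an infinite system, admissibility also remains an assumption, since its vertices need not stay bounded when the regulator is removed.
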